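# Serial Vickrey auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study auctions in which each bidder has private item values and a private limit on the number of items she can use or, more generally, a private convex cost of using them. Efficiency, strategy-proofness, and no-envy are known to be incompatible here, and the best available welfare guarantees under the last two requirements were polynomial. We introduce *serial Vickrey auctions*, which price a small bundle as though every rival were also small. With $m$ items, they give a lottery that is strategy-proof and envy-free in expectation, never pays a bidder, and approximates optimal welfare within $O(\log^2 m)$. If every good comes in logarithmically many copies, a deterministic auction achieves the same order. Some loss is unavoidable, even with lotteries, subsidies, and identical items.

## 1 Introduction

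### 1.1 Overview

Vickrey prices can be unfair. Suppose that there are eight items. One bidder can use a single item and values each at 3, while another can use them all and values each at 2. The VCG mechanism (Vickrey, 1961; Clarke, 1971; Groves, 1973) sells one item to the first bidder for 2 and gives the other seven to the second bidder for free. The first bidder would rather have her rival's bundle and bill, so the outcome violates *no-envy* (Foley, 1967).

The problem does not arise when all bidders have unit demand (Demange, 1982; Leonard, 1983) or superadditive valuations (Pápai, 2003). Cohen, Feldman, Fiat, Kaplan, and Olonetsky (2010a, 2011) studied *capacitated* valuations, which are additive up to a limit on the number of items. They proved that VCG is envy-free when all capacities are equal. They also proved that with unequal capacities, every efficient, strategy-proof, and envy-free mechanism must sometimes pay a bidder. Feldman and Lai (2012) then showed that paying bidders does not help in general, although it suffices for two items or binary values.

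What remains is the quantitative question raised by Cohen et al. (2011): *how well can a strategy-proof and envy-free auction that never pays a bidder approximate optimal welfare?* With $n$ bidders and $m$ items, a second-price auction for the grand bundle has ratio $n$. Leonard's auction on $\lceil\sqrt m\rceil$ fixed lots of nearly equal size has ratio $\lceil\sqrt m\rceil$, by subadditivity and König's edge-coloring theorem. We know of no earlier guarantee for unequal capacities that is better than polynomial, with or without lotteries. In this article we obtain polylogarithmic guarantees. They allow capacities to be private, and they hold on a larger domain that also contains Vickrey's multi-unit valuations.

First, we construct a lottery with ratio $2\lceil\log_2 m\rceil^2+1$ that is strategy-proof and envy-free in expectation (Theorem 1). In every realization, payments are non-negative and no truthful bidder pays more than her value. The pricing rule adapts the principle of serial cost sharing (Moulin and Shenker, 1992), under which an agent's charge is computed with larger demands truncated to her own. Randomization has also been used to reconcile incentives and envy in auctions for digital goods (Goldberg and Hartline, 2003), and to implement a scaled-down infeasible allocation (Lavi and Swamy, 2011). We use it in the second way.

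Second, we remove the lottery when each good has at least $\lceil\log_2 m\rceil+1$ copies (Theorem 2). The resulting auction is deterministic, satisfies the requirements exactly as Cohen et al. define them, and has ratio $O(\log^2 m)$.

Finally, we show that lotteries and subsidies together cannot restore efficiency, even for three bidders and four identical items (Theorem 3). The proof is a short cycle of envy constraints of the kind used by Cohen et al. (2010b).

Our answer is incomplete in two respects. We prove no lower bound that grows with $m$, so we do not claim that $\log^2 m$ is the right order. Moreover, when goods have single copies, our guarantees on incentives and envy hold only in expectation. The best deterministic ratio for that case remains open.

### 1.2 Applications

**Example 1.** *Buyers of different sizes.* A seller offers distinct advertising slots. Advertisers disagree about which slots are best, and each can use only a certain number, which the seller does not know. A small advertiser has a clear complaint if a large one pays less for a package containing an equally good slot. Theorem 1 rules out this complaint at the moment when the seller issues her offers.

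**Example 2.** *Goods with several copies.* Seats on different flights, or places in different courses, come in several copies each. Here Theorem 2 applies, and nobody envies the final outcome of anybody else.

**Example 3.** *Identical units.* Ausubel and Milgrom (2006) note that Vickrey auctions can charge different prices for identical purchases. One might hope to remove such inequities by adjusting the Groves payments. Theorem 3 shows that no adjustment eliminates envy, even when units are identical and marginal values are non-increasing.

## 2 Description of serial Vickrey auctions

### 2.1 Tiers and tickets

The auction has *tiers* $1,2,4,\dots$, and each tier runs its own imaginary sale of all the items. In tier $c$, a bidder may buy at most $c$ items. Her price is the harm that the purchase would cause her rivals if each of them were also limited to $c$ items. She receives her favorite offer across all tiers, which we call her *ticket*.

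In the opening example the tiers are 1, 2, and 4. The small bidder obtains one item for free in tier 1, because there her rival is small too. The large bidder obtains four items for free in tier 4. Neither prefers the other's ticket.

Tickets from the same tier never overlap, but tickets from different tiers may. We therefore honor one randomly chosen tier or, if there are enough copies, give each tier its own batch of goods.

### 2.2 Stand-ins

A bidder with capacity three is too large for tier 2 and too small to fill tier 4, and such bidders break the argument for no-envy. To repair this, we compute prices against *stand-ins*. A bidder's stand-in acts like two copies of her, subject to the cap of the tier. Whatever quantity the bidder wants, some tier is then large enough for her and small enough for her stand-in to fill.

### 2.3 The two logarithms

One logarithmic factor is lost by dividing the supply among the tiers. The other arises because a bidder chooses her tier by utility rather than by value. We show that the welfare gained by doubling the cap is at most twice the total utility available in the current tier, and there are logarithmically many doublings. Serial cost sharing exhibits a similar logarithmic loss (Moulin, 2008). The welfare already present at cap one is collected by an ordinary unit-demand auction.

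## 3 Model

### 3.1 Markets

**Definition:** A *schedule* is a non-decreasing function $\beta:\{1,2,\dots\}\to[0,\infty]$. We write $\beta[t]=\beta(1)+\dots+\beta(t)$, with $\beta[0]=0$.

**Definition:** A *market* consists of a set $N$ of $n$ bidders and a set $M$ of $m\ge2$ items. The private *type* of bidder $i$ consists of item values $a_i\in\mathbb R_+^M$ and a schedule $\gamma_i$ with $\gamma_i(1)=0$. Writing $a_i(T)=\sum_{e\in T}a_i(e)$, her value for $S\subseteq M$ is
$$v_i(S)=\max_{T\subseteq S}\big(a_i(T)-\gamma_i[|T|]\big).$$
Her utility is her value minus her payment.

Thus $\gamma_i(r)$ is the cost of using an $r$-th item, and unwanted items can be discarded. Two special cases are of interest.

- A *capacitated* bidder with capacity $k\ge1$ has $\gamma_i(r)=0$ for $r\le k$ and $\gamma_i(r)=\infty$ for $r>k$.
- A bidder for identical units with marginal values $w_1\ge w_2\ge\dots\ge0$ has $a_i(e)=w_1$ for all $e$, and $\gamma_i(r)=w_1-w_r$.

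Each $v_i$ is monotone. It is also subadditive, because $\gamma_i[s+t]\ge\gamma_i[s]+\gamma_i[t]$.

### 3.2 Mechanisms and axioms

**Definition:** An *allocation* $X=(X_i)_{i\in N}$ is a list of disjoint subsets of $M$. Its *welfare* is $\sum_i v_i(X_i)$, and $\mathrm{OPT}$ denotes the maximum welfare. A *mechanism* maps each profile of reported types to a finite lottery over allocations and payment vectors. It is *deterministic* if these lotteries are degenerate.

**Definition:** A mechanism satisfies

- *strategy-proofness* if truthful reporting maximizes each bidder's expected utility, whatever the others report;
- *no-envy* if, under truthful reports, each bidder's expected utility from her own bundle and payment is at least her expected utility from those of any other bidder;
- *voluntary participation* if a truthful bidder has non-negative utility in every realization; and
- *no subsidy* if payments are non-negative in every realization.

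It has *ratio* $\rho$ if its expected welfare is at least $\mathrm{OPT}/\rho$ at every profile. It is *efficient* if it has ratio 1.

## 4 Preliminary lemmas

This section collects three facts about assignment problems. Versions of them are familiar, but we need them across different caps, so Appendix A gives full proofs.

Let $L=\lceil\log_2m\rceil$, and call $1,2,4,\dots,2^{L-1}$ the *tiers*. The lemmas here and in Section 5.1 use only that $L\ge1$ and that there are at most $2^L$ items.

### 4.1 Prices

**Definition:** The *stand-in* of bidder $i$ has schedule $\hat\gamma_i(r)=\gamma_i(\lceil r/2\rceil)$ and gives each bundle $T$ the *score*
$$w_i(T)=a_i(T)-\hat\gamma_i[|T|].$$
The score of an allocation is $w(X)=\sum_iw_i(X_i)$. An allocation is *$c$-capped* if every bundle has at most $c$ items. We use the following notation.

- $W^c$ is the maximum score of a $c$-capped allocation, and $X^c$ is a fixed maximizer.
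- $W^c_{-i}(S)$ is the maximum score of a $c$-capped allocation that uses only items of $S$ and gives $i$ nothing.
- The *price* of $T$ for $i$ in tier $c$ is $q_i^c(T)=W^c_{-i}(M)-W^c_{-i}(M\setminus T)$.

Prices are non-negative, non-decreasing in $T$, and zero at $T=\emptyset$. The prices for $i$ do not depend on her own report. Note also that $\hat\gamma_i\le\gamma_i$, and that
$$\hat\gamma_i[t]=\gamma_i[\lceil t/2\rceil]+\gamma_i[\lfloor t/2\rfloor].\tag{1}$$

**Definition:** A *ticket* is a pair $(c,T)$, where $c$ is a tier and $|T|\le c$. A schedule $\beta$ is *admissible for $i$* if $\beta\ge\gamma_i$ pointwise. For such a schedule, let
$$P_i(\beta)=\max_{(c,T)}\big(a_i(T)-\beta[|T|]-q_i^c(T)\big),\qquad s_i=\max_{|E|\le1}\big(a_i(E)-q_i^1(E)\big),$$
where the first maximum is over all tickets.

Both numbers are non-negative. The bundle $X_i^1$ attains $s_i$, because $a_i(E)+W^1_{-i}(M\setminus E)\le W^1$ whenever $|E|\le1$, with equality at $E=X_i^1$.

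### 4.2 Exchanges

Like Cohen et al. (2010a), we compare two allocations by decomposing their difference into paths.

**Definition:** Given allocations $X$ and $Y$, form a directed multigraph with one arc for each item that they treat differently. The arc runs from the item's holder in $X$ to its holder in $Y$. A missing holder is replaced by a new vertex that belongs to this item alone.

By flow decomposition, the arcs can be partitioned into simple cycles and simple paths so that exactly $(|X_k|-|Y_k|)^+$ paths start at bidder $k$ and exactly $(|Y_k|-|X_k|)^+$ paths end there. Fix such a partition and call its members *chains*. To *swap* a set of chains is to interchange the two holders of every item on them. This produces new allocations $X'$ and $Y'$.

**Swap Lemma:** *Swap any set of chains. Suppose that $\sigma$ of the swapped paths start at bidder $k$ and $\tau$ of them end there. Then*

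1. *$a_k(X'_k)+a_k(Y'_k)=a_k(X_k)+a_k(Y_k)$;*
2. *$|X'_k|=|X_k|-\sigma+\tau$ and $|Y'_k|=|Y_k|+\sigma-\tau$, and both numbers lie between $|X_k|$ and $|Y_k|$; and*
3. *$w_k(X'_k)+w_k(Y'_k)\ge w_k(X_k)+w_k(Y_k)$.*

The next lemma implies that prices are superadditive and rise with the tier. For $c=c'$, it is the substitutes inequality for assignment problems (Shapley, 1962).

**Price Lemma:** *If $c\le c'$ and $T\cap T'=\emptyset$, then $q_i^c(T)+q_i^{c'}(T')\le q_i^{c'}(T\cup T')$.*

The last lemma keeps tickets of the same tier disjoint. It reflects the fact that optimal bundles of different sizes can be nested under gross substitutes (see Dress and Terhalle, 1995).

**Selection Lemma:** *If $\beta$ is admissible for $i$, then $P_i(\beta)$ is attained by a ticket $(c,T)$ with $T\subseteq X_i^c$.*

We call such a ticket a *$\beta$-ticket for $i$*.

## 5 Main results

The results of Sections 5.1 to 5.4 are proved in Appendices B to E, in that order.

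### 5.1 Envy and surplus

Different bidders face different prices, so a bidder could in principle prefer an offer made to somebody else. Our key lemma says that she always has an equally good offer of her own, possibly in a lower tier.

**Envy Lemma:** *Let $i,j\in N$, let $\beta$ be admissible for $i$, and let $(c',T)$ be a ticket. There is a ticket $(c,T')$ with $c\le c'$ such that*
$$a_i(T')-\beta[|T'|]-q_i^c(T')\ \ge\ a_i(T)-\beta[|T|]-q_j^{c'}(T).$$

The second lemma says that tickets, together with a unit-demand auction, capture a logarithmic share of optimal welfare.

**Surplus Lemma:** $\ \mathrm{OPT}\le W^1+2L\sum_{i\in N}P_i(\gamma_i)$.

### 5.2 Lotteries

**Definition:** The *serial Vickrey lottery* computes a $\gamma_i$-ticket $(c_i,T_i)$ for each bidder $i$. With $\rho=2L^2+1$, it then draws one of $L+1$ events.

- With probability $1/\rho$, each bidder $i$ receives $X_i^1$ and pays $q_i^1(X_i^1)$.
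- For each tier $c$, with probability $2L/\rho$, each bidder with $c_i=c$ receives $T_i$ and pays $q_i^c(T_i)$. The other bidders receive nothing and pay nothing.

**Theorem 1:** *The serial Vickrey lottery satisfies strategy-proofness, no-envy, voluntary participation, and no subsidy. It has ratio $2\lceil\log_2m\rceil^2+1$ and can be computed in polynomial time.*

The theorem makes no assumption about the capacities, the number of bidders, or the range of values.

### 5.3 Deterministic auctions

**Definition:** A *market with copies* is a market whose items are partitioned into *goods*, where every type has $a_i$ constant on each good. The market is *stocked* if each good $g$ has $Q_g\ge L+1$ copies.

In a stocked market, set aside $L+1$ disjoint identical *batches*, each containing $\lfloor Q_g/(L+1)\rfloor$ copies of every good $g$. One is the *base batch*, and the others are assigned to the $L$ tiers. In this subsection, scores, prices, and tickets are computed with a single batch as the set of items, keeping the same $L$.

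**Definition:** Let $\gamma_i^+(r)=\gamma_i(r+1)$, which is admissible for $i$. The *serial Vickrey auction* computes a $\gamma_i^+$-ticket $(c_i,T_i)$ for each bidder $i$. She receives $X_i^1$ from the base batch and $T_i$ from the batch of tier $c_i$, and she pays $q_i^1(X_i^1)+q_i^{c_i}(T_i)$.

The shifted schedule reserves her first unit of capacity for the base batch. Stand-ins are still built from $\gamma_i$.

**Theorem 2:** *In a stocked market, the serial Vickrey auction is deterministic and satisfies strategy-proofness, no-envy, voluntary participation, and no subsidy. It has ratio $2(L+1)(2L+1)=O(\log^2m)$ and can be computed in polynomial time.*

### 5.4 Efficiency

The final result shows that the freedom to randomize does not make approximation unnecessary. It assumes neither voluntary participation nor no subsidy.

**Theorem 3:** *If $n\ge3$ and $m\ge4$, then no mechanism satisfies efficiency, strategy-proofness, and no-envy. The conclusion persists when there are exactly four items and all bidders regard them as identical.*

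## 6 Proof sketch

We outline the argument for the Envy Lemma, on which both positive results rest.

When bidder $i$ evaluates an offer made to $j$, she imagines buying in a market that contains her own stand-in but not the stand-in of $j$. When she evaluates her own offers, the two stand-ins trade places. We must therefore show that, in a suitable tier, the stand-in of $j$ is no tougher a rival for $i$ than her own stand-in is.

Suppose that in the first market $i$ uses $t$ items and her stand-in uses $t'$. They have the same item values, so we can pass items between them. We do so until either $t'\ge2t$ or the stand-in reaches its cap. There is then a tier $c$ with $t\le c\le t'$.

Now compare the first market with the optimal allocation of tier $c$ without $i$. Each of the $t+t'$ items starts a path, and at most $c$ of these paths end at $j$. At least $t$ paths therefore avoid $j$. Swapping $t$ of them gives $i$ a purchase in tier $c$ that leaves the stand-in of $j$ untouched, and this purchase is good enough.

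## Appendix A: Proofs for Section 4

**Proof of Swap Lemma:** A swap does not change how many of the two allocations give a particular item to $k$. This proves the first statement.

Each swapped arc leaving $k$ moves one item from $X_k$ to $Y_k$, and each swapped arc entering $k$ does the reverse. These effects cancel on cycles and at interior vertices of paths, which gives the two formulas. The new sizes lie between the old ones because $\sigma\le(|X_k|-|Y_k|)^+$ and $\tau\le(|Y_k|-|X_k|)^+$.

Finally, the new sizes have the same sum as the old ones, and $t\mapsto\hat\gamma_k[t]$ is convex. The total cost therefore does not rise, and the third statement follows from the first. ∎

**Proof of Price Lemma:** Let $X$ attain $W^c_{-i}(M)$, and let $Y$ attain $W^{c'}_{-i}(M\setminus(T\cup T'))$. An item of $T\cup T'$ has no holder in $Y$. If it has an arc at all, that arc is therefore the last arc of a path.

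Swap the paths whose last arc is an item of $T$. Then $X'$ uses no item of $T$. No item of $T'$ lies on a swapped path, so $Y'$ uses no item of $T'$. Both allocations still give $i$ nothing.

No swapped path ends at a bidder. By the Swap Lemma, each bidder $k$ thus has $|X'_k|\le|X_k|\le c$ and $|Y'_k|\le\max\{|X_k|,|Y_k|\}\le c'$. Consequently,
$$W^c_{-i}(M\setminus T)+W^{c'}_{-i}(M\setminus T')\ \ge\ w(X')+w(Y')\ \ge\ W^c_{-i}(M)+W^{c'}_{-i}(M\setminus(T\cup T')).$$
This rearranges to the claim. ∎

**Proof of Selection Lemma:** Let $c$ be a tier in which $P_i(\beta)$ is attained, and write $X=X^c$. For each $c$-capped allocation $Y$, define
$$F(Y)=a_i(Y_i)-\beta[|Y_i|]+\sum_{k\ne i}w_k(Y_k).$$
By the definition of prices, $\max F=P_i(\beta)+W^c_{-i}(M)$, and $(c,Y_i)$ attains $P_i(\beta)$ whenever $Y$ maximizes $F$. Choose a maximizer $Y$ that differs from $X$ on as few items as possible.

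Suppose that some chain is not a path starting at $i$, and swap this chain alone. Both new allocations are $c$-capped. If the chain is not a path ending at $i$, then the sizes of her two bundles do not change. If it is such a path, then $|X_i|+1\le|Y_i|$, and the sum of her two costs changes by
$$\hat\gamma_i(|X_i|+1)-\beta(|Y_i|)\le0,$$
since $\hat\gamma_i\le\gamma_i\le\beta$. In either case, the Swap Lemma gives
$$w(X')+F(Y')\ge w(X)+F(Y).$$
As $X$ maximizes $w$, the allocation $Y'$ also maximizes $F$. But $Y'$ differs from $X$ on fewer items than $Y$ does, a contradiction.

Every chain is therefore a simple path starting at $i$. No arc enters $i$, which means that $Y_i\subseteq X_i$. ∎

## Appendix B: Proofs for Section 5.1

**Proof of Envy Lemma:** If $i=j$, take $(c,T')=(c',T)$. If $\beta[|T|]=\infty$, take $(c,T')=(1,\emptyset)$. Assume that neither holds, and let
$$\Delta=a_i(T)-\beta[|T|]-q_j^{c'}(T).$$

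**Step 1:** Merge the bidder with her stand-in.

Let $Z$ attain $W^{c'}_{-j}(M\setminus T)$. Define $X$ by $X_i=T\cup Z_i$ and $X_k=Z_k$ for $k\ne i$, so that $X_j=\emptyset$. Let $R=N\setminus\{i,j\}$. For non-negative integers $t,t'$ with $t+t'=|X_i|$, put
$$H(t,t')=a_i(X_i)-\beta[t]-\hat\gamma_i[t']+\sum_{k\in R}w_k(X_k).$$
At $(t,t')=(|T|,|Z_i|)$, both numbers are at most $c'$ and $H(t,t')=\Delta+W^{c'}_{-j}(M)$.

**Step 2:** Choose the tier.

Starting from that pair, replace $(t,t')$ by $(t-1,t'+1)$ for as long as $t'<\min\{2t,c'\}$. At each replacement we have $t'+1\le2t$, so
$$\hat\gamma_i(t'+1)=\gamma_i(\lceil(t'+1)/2\rceil)\le\gamma_i(t)\le\beta(t).$$
Hence $H$ does not fall. The process ends at a pair satisfying
$$t\le c',\qquad\min\{2t,c'\}\le t'\le c',\qquad H(t,t')\ge\Delta+W^{c'}_{-j}(M).\tag{2}$$

If $t=0$, then $X$ is a $c'$-capped allocation that gives $j$ nothing, and its score is $H(0,t')$. By (2), $\Delta\le0$, so the ticket $(1,\emptyset)$ suffices.

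Otherwise, let $c$ be the least power of two with $c\ge t$. Then $c<2t$. Also $c\le c'$, because $c'$ is a power of two and $c'\ge t$. Thus $c$ is a tier, and (2) gives $t\le c\le t'$.

**Step 3:** Exchange.

Let $Y$ attain $W^c_{-i}(M)$, and consider the chains of $X$ and $Y$. Since $Y_i=\emptyset$, no arc enters $i$, and exactly $t+t'$ paths start at $i$. Since $X_j=\emptyset$, no arc leaves $j$, and exactly $|Y_j|\le c\le t'$ paths end at $j$. At least $t$ of the paths starting at $i$ therefore avoid $j$ entirely. Swap exactly $t$ of them, and let $T'=Y'_i$.

The new allocations have the following properties.

- For bidder $i$, we have $|T'|=t\le c$ and $X'_i=X_i\setminus T'$, so $|X'_i|=t'\le c'$.
- For bidder $j$, we have $X'_j=\emptyset$ and $Y'_j=Y_j$.
- No swapped path starts at a bidder $k\in R$. Hence $|Y'_k|\le|Y_k|\le c$ and $|X'_k|\le\max\{|X_k|,|Y_k|\}\le c'$.

It follows that $(c,T')$ is a ticket, and that
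$$W^{c'}_{-j}(M)\ge w(X'),\qquad W^c_{-i}(M\setminus T')\ge\sum_{k\ne i}w_k(Y'_k).$$

**Step 4:** Add the inequalities.

Using these two bounds, then the Swap Lemma for each $k\in R$, and then (2), we obtain
$$\begin{aligned}
a_i(T')-\beta[t]+W^c_{-i}(M\setminus T')+W^{c'}_{-j}(M)
&\ge a_i(X_i)-\beta[t]-\hat\gamma_i[t']+w_j(Y_j)+\sum_{k\in R}\big(w_k(X'_k)+w_k(Y'_k)\big)\\
&\ge H(t,t')+w(Y)\\
&\ge\Delta+W^{c'}_{-j}(M)+W^c_{-i}(M).
\end{aligned}$$
Canceling $W^{c'}_{-j}(M)$ gives $a_i(T')-\beta[t]-q_i^c(T')\ge\Delta$. ∎

**Proof of Surplus Lemma:** For a tier $c$, write $\mu_i^c=W^c-W^c_{-i}(M)$.

**Step 1:** $\mu_i^c\le2P_i(\gamma_i)$.

Since $W^c=w_i(X_i^c)+W^c_{-i}(M\setminus X_i^c)$, we have $\mu_i^c=w_i(X_i^c)-q_i^c(X_i^c)$. Split $X_i^c$ into sets $T$ and $T'$ whose sizes differ by at most one. By (1) and the Price Lemma,
$$\mu_i^c\le\big(a_i(T)-\gamma_i[|T|]-q_i^c(T)\big)+\big(a_i(T')-\gamma_i[|T'|]-q_i^c(T')\big)\le2P_i(\gamma_i).$$

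**Step 2:** $W^{2c}-W^c\le\sum_i\mu_i^c$.

Give each bidder $k$ the *seats* $(k,1),\dots,(k,c)$. Join item $e$ to seat $(k,r)$ by an edge of weight $a_k(e)-\hat\gamma_k(r)$ whenever this is finite. Because $\hat\gamma_k$ is non-decreasing, $W^c$ is the maximum weight of a matching in this graph.

Egerváry's theorem (see Schrijver, 2003, Chapter 17) states that the maximum weight of a bipartite matching equals the minimum total of non-negative vertex labels such that the two labels on each edge sum to at least its weight. Take optimal labels $p_e$ for the items and $y_{k,r}$ for the seats.

Deleting the seats of $i$ leaves feasible labels for the graph without $i$. Hence $W^c_{-i}(M)\le W^c-\sum_ry_{i,r}$, that is, $\mu_i^c\ge\sum_ry_{i,r}$.

Next, give each new seat $(k,c+r)$, for $1\le r\le c$, the label $y_{k,r}$. The labels are feasible for cap $2c$, since $\hat\gamma_k(c+r)\ge\hat\gamma_k(r)$. Therefore
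$$W^{2c}\le W^c+\sum_{k,r}y_{k,r}\le W^c+\sum_i\mu_i^c.$$

**Step 3:** Sum over the tiers.

There are at most $2^L$ items and $\hat\gamma_i\le\gamma_i$, so $\mathrm{OPT}\le W^{2^L}$. By Steps 1 and 2, each of the $L$ doublings from cap 1 to cap $2^L$ adds at most $2\sum_iP_i(\gamma_i)$. ∎

## Appendix C: Proof for Section 5.2

**Proof of Theorem 1:** The probabilities sum to one. By the Selection Lemma, every event produces an allocation. Payments are non-negative, so there is no subsidy.

**Step 1:** Bound the utility from any offer.

Let $i,j\in N$, possibly equal, and let $(c,S)$ be a ticket. Choose $T\subseteq S$ with $v_i(S)=a_i(T)-\gamma_i[|T|]$. Since $q_j^c(T)\le q_j^c(S)$, the Envy Lemma gives
$$v_i(S)-q_j^c(S)\le P_i(\gamma_i).\tag{3}$$
Applying the same lemma with $c'=1$, and using $\gamma_i(1)=0$, gives
$$a_i(E)-q_j^1(E)\le s_i\quad\text{whenever }|E|\le1.\tag{4}$$

**Step 2:** Verify the axioms.

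A truthful bidder obtains utility $s_i\ge0$ in the first event. When her ticket is honored, she obtains at least $P_i(\gamma_i)\ge0$. In every other event she obtains zero. Participation is therefore voluntary, and her expected utility is at least
$$\frac1\rho\,s_i+\frac{2L}\rho\,P_i(\gamma_i).\tag{5}$$

Every ticket is honored with the same probability $2L/\rho$. By (3) and (4), the outcome of any other bidder $j$ is worth at most (5) to $i$, which proves no-envy. A misreport by $i$ leaves her prices unchanged, so (3) and (4) with $j=i$ prove strategy-proofness.

**Step 3:** Bound the welfare.

The first event has welfare $W^1$. Prices are non-negative, so $v_i(T_i)\ge P_i(\gamma_i)$. Expected welfare is thus at least
$$\frac1\rho\Big(W^1+2L\sum_iP_i(\gamma_i)\Big),$$
which is at least $\mathrm{OPT}/\rho$ by the Surplus Lemma.

**Step 4:** Compute the outcome.

Each $X^c$ comes from one maximum-weight matching in the seat graph of Appendix B, and each price comes from two. To find a $\beta$-ticket for $i$, solve one more matching problem in each tier $c$. In it, her seats use $\beta$ in place of $\hat\gamma_i$ and are joined only to items of $X_i^c$. Subtract $W^c_{-i}(M)$ from the optimal weight, and select the tier in which the result is largest. In total there are $O(nL)$ matching problems of polynomial size. ∎

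## Appendix D: Proof for Section 5.3

**Proof of Theorem 2:** The Selection Lemma gives feasibility within each batch. Payments are non-negative, and the computation is the same as in Appendix C. Write
$$U_i=s_i+P_i(\gamma_i^+),$$
and note that $\gamma_i^+[t]=\gamma_i[t+1]$, because $\gamma_i(1)=0$.

**Step 1:** $P_i(\gamma_i)\le U_i$.

Let $(c,T)$ attain $P_i(\gamma_i)$. If $T=\emptyset$, the claim follows from $U_i\ge0$. Otherwise, pick $e\in T$ and put $T^-=T\setminus\{e\}$. The Price Lemma gives $q_i^1(\{e\})+q_i^c(T^-)\le q_i^c(T)$, so
$$P_i(\gamma_i)\le\big(a_i(e)-q_i^1(\{e\})\big)+\big(a_i(T^-)-\gamma_i^+[|T^-|]-q_i^c(T^-)\big)\le U_i.$$

**Step 2:** No offer is worth more than $U_i$ to bidder $i$.

Let $j\in N$, possibly equal to $i$. Consider an offer consisting of a set $E$ from the base batch with $|E|\le1$ and a ticket $(c,S)$ from the batch of tier $c$, at the price $q_j^1(E)+q_j^c(S)$.

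Suppose that $i$ would use $E'\subseteq E$ and $T\subseteq S$. Since prices are monotone, her utility from the offer is at most
$$a_i(E')-q_j^1(E')+a_i(T)-\gamma_i[|E'|+|T|]-q_j^c(T).$$
If $E'=\emptyset$, this is at most $P_i(\gamma_i)\le U_i$, by the Envy Lemma and Step 1. If $|E'|=1$, it is at most $s_i+P_i(\gamma_i^+)=U_i$, by (4) and the Envy Lemma with $\beta=\gamma_i^+$.

**Step 3:** Verify the axioms.

We have $\gamma_i[|X_i^1|+|T_i|]\le\gamma_i^+[|T_i|]$. A truthful bidder therefore obtains at least $U_i\ge0$, and participation is voluntary. Step 2 with $j\ne i$ proves no-envy. Her own prices do not depend on her report, so Step 2 with $j=i$ proves strategy-proofness.

**Step 4:** Bound the welfare.

Let $V$ be the auction's welfare, and let $\mathrm{OPT}_0$ be the optimal welfare from a single batch. Valuations are monotone, so the base batch alone ensures $V\ge W^1$. Payments are non-negative, so $V\ge\sum_iU_i\ge\sum_iP_i(\gamma_i)$. The Surplus Lemma, applied to one batch, now gives
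$$\mathrm{OPT}_0\le(2L+1)V.$$

Because $Q_g\ge L+1$, we have $Q_g\le2(L+1)\lfloor Q_g/(L+1)\rfloor$. Hence $M$ can be partitioned into $2(L+1)$ sets, none of which has more copies of any good than a batch has. By subadditivity,
$$\mathrm{OPT}\le2(L+1)\,\mathrm{OPT}_0\le2(L+1)(2L+1)V.\qquad∎$$

## Appendix E: Proof for Section 5.4

**Proof of Theorem 3:** Suppose that such a mechanism exists. Select four items and three bidders, and give all other bidders the zero valuation. Restrict the three bidders to valuations that depend only on how many of the four items they receive. These valuations are described by vectors $w_1\ge w_2\ge w_3\ge w_4\ge0$ of marginal values, which form a convex set.

**Step 1:** Utilities have the Groves form.

This is the standard argument of Holmström (1979), which we repeat to cover lotteries. Hold the other reports fixed, and move one bidder's vector along a line segment. Her expected utility and the optimal welfare are both convex functions on this segment.

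At each point, take the rate at which her value for the selected lottery changes along the segment. This rate is a subgradient of her utility by strategy-proofness, and a subgradient of optimal welfare by efficiency. Two convex functions with a common subgradient at every point of a segment differ by a constant.

We may relabel the three bidders uniformly at random before running the mechanism, as this preserves all three properties. There is then a symmetric function $h$ such that a bidder of type $x$ facing types $y$ and $z$ has expected utility $\mathrm{OPT}(x,y,z)-h(y,z)$.

**Step 2:** Four profiles are inconsistent.

Consider the types
$$A=(2,0,0,0),\qquad B=(1,0,0,0),\qquad C=(4,4,0,0),\qquad D=(4,4,3,3).$$
In each profile below, the efficient quantities are unique.

- At $(A,C,D)$, types $C$ and $D$ receive two items each, which both value at 8. No-envy makes their utilities equal, so $h(A,C)=h(A,D)$.
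- At $(A,B,D)$, type $D$ receives all four items. No-envy makes the utilities of $A$ and $B$ equal, so $h(A,D)=h(B,D)$.
- At $(B,C,D)$, types $C$ and $D$ again receive two items each, so $h(B,D)=h(B,C)$.
- At $(A,B,C)$, types $A$ and $B$ receive one item each. Since $A$ does not envy $B$, her utility exceeds that of $B$ by at least $2-1$. Thus $h(A,C)\ge h(B,C)+1$.

The first three conclusions give $h(A,C)=h(B,C)$, which contradicts the fourth. ∎
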